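# A short proof of the Baudouin–Ervedoza convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baudouin and Ervedoza proved that a potential in the one-dimensional wave equation is recovered in the limit by fitting the regularized boundary flux of the finite-difference scheme to the measured flux. Their proof rests on a long discrete Carleman computation. We replace it by one differential inequality for a weighted combination of energy and momentum, obtained from two summations by parts. We also prove consistency directly. The same argument covers the critical observation time $T=1$.

## 1. The theorem

All functions are real. Let $y[p]$ solve

$$y_{tt}-y_{xx}+py=g\ \text{ in }(0,T)\times(0,1),\qquad y(\cdot,0)=g^0,\quad y(\cdot,1)=g^1,\qquad (y,y_t)|_{t=0}=(y^0,y^1).$$

Let $h=1/(N+1)$ and $x_j=jh$. For $u=(u_0,\dots,u_{N+1})$ put

$$(Du)_j=\frac{u_{j+1}-u_j}{h}\quad(0\le j\le N),\qquad (\Delta_hu)_j=\frac{u_{j+1}-2u_j+u_{j-1}}{h^2}\quad(1\le j\le N).$$

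We identify a nodal vector $u$ with the step function equal to $u_j$ on $(x_j-\frac h2,x_j+\frac h2)$ for $1\le j\le N$, and to zero elsewhere. We identify $Du$ with the derivative of the piecewise affine interpolant of $u$. Writing $\|\cdot\|$ for the $L^2(0,1)$ norm, we have

$$\|u\|^2=h\sum_{j=1}^Nu_j^2,\qquad \|Du\|^2=h\sum_{j=0}^N(Du)_j^2.$$

Put $|u|_\infty=\max_{1\le j\le N}|u_j|$. Dots denote time derivatives. Let $y_h[q_h]$ be the solution $u$ of

$$\ddot u-\Delta_hu+q_hu=g_h,\qquad u_0=g_h^0,\quad u_{N+1}=g_h^1,\qquad (u,\dot u)(0)=(y_h^0,y_h^1).$$

The hypotheses are those of [BE].

* **(A1)** $\|p\|_{L^\infty}\le m$.
* **(A2)** $(y^0,y^1)\in H^2\times H^1$, $g\in W^{1,1}(0,T;L^2)$ and $g^i\in H^2(0,T)$, with $g^i(0)=y^0(i)$ and $\dot g^i(0)=y^1(i)$ for $i=0,1$.
* **(A3)** $(\Delta_hy_h^0,\Delta_hy_h^1,g_h,g_h^0,g_h^1)\to(y^0_{xx},y^1_{xx},g,g^0,g^1)$ in
$$X=L^2(0,1)\times H^{-1}(0,1)\times W^{1,1}(0,T;L^2(0,1))\times H^2(0,T)^2.$$
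* **(A4)** For some $r>0$, $|y^0|\ge r$ on $(0,1)$, and $|(y_h^0)_j|\ge r$ for all $h$ and $1\le j\le N$.

In (A3), the boundary values of $y_h^0$ and $y_h^1$ are those prescribed by the scheme, namely $g_h^i(0)$ and $\dot g_h^i(0)$.

The observations take values in $Y=L^2(0,T)\times L^2((0,T)\times(0,1))$:

$$\Gamma_hu=\big((D\dot u)_N,\ hD\ddot u\big),\qquad \Gamma y=\big(\partial_ty_x(\cdot,1),\ 0\big).$$

The term $hD\ddot u$ is the Tychonoff regularization. In the notation of [BE], $\Gamma_hy_h[q_h]=\Theta_h(q_h)$ and $\Gamma y[p]=\Theta_0(p)$.

**Theorem 1** ([BE, Theorem 4.1]). *Let $T>1$ and assume (A1)–(A4). If $|q_h|_\infty\le m$ and $\Gamma_hy_h[q_h]\to\Gamma y[p]$ in $Y$, then $q_h\to p$ in $L^2(0,1)$.*

We quote only one result, the classical regularity theorem that is already needed to define $\Gamma y[p]$ (see [LLT]). For any $T>0$, (A1) and (A2) imply that the unique solution $y=y[p]$ satisfies

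$$y\in C([0,T];H^2)\cap C^1([0,T];H^1)\cap C^2([0,T];L^2),\qquad y_x(\cdot,1)\in H^1(0,T).\tag{1}$$

### Previous work

Baudouin and Ervedoza deduce Theorem 1 from uniform stability and consistency, and we keep this plan.

For stability, they conjugate the discrete wave operator by $\exp(se^{\lambda\psi})$ with $\psi$ quadratic. They expand the resulting coefficients and their differences up to order two, and compute six cross products. This gives a discrete Carleman estimate. A reflection in time, a cut-off and a further weighted energy estimate then give stability. For consistency, they import a convergence theorem for transposition solutions from [EZ] and pass to the limit in multiplier identities.

I know of no simpler proof of Theorem 1 in the literature. The two-dimensional extension [BEO] follows the same method, and the discrete analysis in [BBE] adapts the same Carleman estimates. Huang, Imanuvilov and Yamamoto [HIY] remove the cut-off for the continuous problem, but take the Carleman estimate as an input. Castro and Micu [CM] use spectral methods for a different problem: a source $\lambda(t)f(x)$, mixed finite elements and sufficiently large $T$. The transfer principles of Lü and Wang [LW] concern elliptic and parabolic schemes.

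### What is new

1. The Carleman computation is replaced by Lemma 2. Its proof is an exact identity followed by Cauchy–Schwarz. It needs no conjugated operator, expansion of coefficients, reflection or cut-off.
2. Consistency follows from a scalar recursion (Lemma 4) and mollification in time. No transposition solutions, weak limits or prior convergence theorems for the scheme are used.
3. The proof also gives Theorem 1 for $T=1$, and convergence on the optimal subinterval for $T<1$ (Theorem 6).

The argument is one-dimensional. It bypasses the Carleman estimate [BE, Theorem 2.3] and does not reprove it.

Several ingredients are borrowed. Differentiating in time and absorbing the source with a large parameter is the Bukhgeim–Klibanov method [BK]. The centered discrete multiplier is used by Infante and Zuazua [IZ]. Exponentials of linear functions are familiar weights for first-order equations [CAB, GY]. We absorb the final-time term as in [HIY]. The density argument for consistency is that of Lax and Richtmyer.

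## 2. Energy and momentum

Consider a solution of

$$\ddot z-\Delta_hz+qz=F,\qquad |q|_\infty\le m,\quad F\in L^1(0,T;\mathbb R^N),\quad z_0,z_{N+1}\in H^1(0,T).\tag{2}$$

Put $v=\dot z$, $d=Dz$ and $G=F-qz$. Then

$$h\dot v_j=d_j-d_{j-1}+hG_j\quad(1\le j\le N),\qquad h\dot d_j=v_{j+1}-v_j\quad(0\le j\le N).\tag{3}$$

The energy $\mathcal H=\|v\|^2+\|d\|^2+\|z\|^2$ therefore satisfies

$$\dot{\mathcal H}\le 2d_Nv_{N+1}-2d_0v_0+2\|F\|\sqrt{\mathcal H}+(m+1)\mathcal H.$$

By the inequalities of Gronwall and Young, with $C=C(T,m)$,

$$\max_{[0,T]}\mathcal H\le C\Big(\mathcal H(0)+\|F\|_{L^1L^2}^2+\int_0^T\big(|d_0v_0|+|d_Nv_{N+1}|\big)\,dt\Big).\tag{4}$$

For the momentum, interleave the unknowns:

$$(a_0,a_1,\dots,a_n)=(v_0,d_0,v_1,\dots,d_N,v_{N+1}),\qquad n=2N+2.$$

Then (3) reads $h\dot a_k=a_{k+1}-a_{k-1}+hb_k$ for $1\le k\le n-1$, where $b_{2j}=G_j$ and $b_{2j+1}=0$. Set $S_k=a_k^2+a_{k-1}a_{k+1}$. The product rule gives

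$$h\frac{d}{dt}(a_ka_{k+1})=S_{k+1}-S_k+h(b_ka_{k+1}+b_{k+1}a_k),\qquad 1\le k\le n-2.\tag{5}$$

Adding the cases $k=2j-1$ and $k=2j$, we obtain, for $1\le j\le N$,

$$h\frac d{dt}\big[v_j(d_j+d_{j-1})\big]=(d_j^2+v_jv_{j+1})-(d_{j-1}^2+v_{j-1}v_j)+hG_j(d_j+d_{j-1}).\tag{6}$$

## 3. Uniform stability

The idea is easiest to see for the free continuous wave equation with zero boundary values. There $E=\int e^{sx}(z_t^2+z_x^2)$ and $M=2\int e^{sx}z_tz_x$ satisfy $\dot E=-sM$ and $\dot M\le -sE+e^sz_x(t,1)^2$. Hence

$$(\partial_t-\beta s)(\beta E-M)\ge s(1-\beta^2)E-e^sz_x(t,1)^2.$$

For $0<\beta<1$ and large $s$, the positive term absorbs lower-order perturbations. We now do this computation on the grid.

Suppose $z_0=z_{N+1}=0$ in (2), and set $F_0=G_0=0$. Fix $\beta\in(0,1)$ and put $c=\min(\beta,1-\beta^2)$. For $s>0$ define

$$\omega_j=(1+sh)^j,\qquad \langle u,w\rangle=h\sum_{j=0}^N\omega_ju_jw_j,\qquad \|u\|_s^2=\langle u,u\rangle.$$

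Note that $\omega_{j+1}-\omega_j=sh\,\omega_j$, and that $1\le\omega_j\le e^s$ for $0\le j\le N+1$. Write $v_j^+=v_{j+1}$ and $d_j^-=d_{j-1}$, with $d_0^-=0$. Define

$$\tau=v^+-v=hDv,\qquad E=\|v\|_s^2+\|d\|_s^2,\qquad M=\langle v,d+d^-\rangle,\qquad \Lambda=\beta E-M-\|z\|_s^2.$$

**Lemma 2.** *If $4(4m+1)/c\le s\le c/h$, then $\Lambda\le3e^s\mathcal H$ and*

$$\dot\Lambda-\beta s\Lambda\ge-\frac{32}{cs}\|F\|_s^2-\frac{8se^s}{c}\big(d_N^2+\|\tau\|^2\big).\tag{7}$$

*Proof.* Shifting the index and using $v_0=v_{N+1}=0$ and $sh\le1$ gives

$$\langle v,d^-\rangle=(1+sh)\langle d,v^+\rangle,\qquad \|v^+\|_s\le\|v\|_s,\qquad\|d^-\|_s\le2\|d\|_s.\tag{8}$$

In particular $|M|\le\frac32E$, so $\Lambda\le3E\le 3e^s\mathcal H$. Also $M=(2+sh)\langle d,v^+\rangle-\langle d,\tau\rangle$. By (3) and (8),

$$\begin{aligned}\dot E&=\tfrac2h\big(\langle d,v^+\rangle-\langle v,d^-\rangle\big)+2\langle G,v\rangle\\&=-2s\langle d,v^+\rangle+2\langle G,v\rangle\\&=-sM-s\langle d,\tau\rangle+s^2h\langle d,v^+\rangle+2\langle G,v\rangle.\end{aligned}$$

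Next multiply (6) by $\omega_j$ and sum by parts. Since $v_jv_{j+1}=v_j^2+v_j\tau_j$,

$$\dot M=\omega_{N+1}d_N^2-d_0^2-sE-s\langle v,\tau\rangle+\langle G,d+d^-\rangle.$$

In $\dot\Lambda-\beta s\Lambda$ the terms in $M$ cancel, leaving the exact identity

$$\begin{aligned}\dot\Lambda-\beta s\Lambda={}&s(1-\beta^2)E+\beta s\|z\|_s^2+d_0^2-\omega_{N+1}d_N^2\\&+\beta s^2h\langle d,v^+\rangle+s\langle\tau,v-\beta d\rangle+\langle G,2\beta v-d-d^-\rangle-2\langle z,v\rangle.\end{aligned}$$

Let $Q=(E+\|z\|_s^2)^{1/2}$. The first line on the right is at least $csQ^2-e^sd_N^2$. By Cauchy–Schwarz, (8) and $sh\le c$, the four terms on the second line are bounded in absolute value by

$$\tfrac12csQ^2,\qquad 2s\|\tau\|_sQ,\qquad 4(\|F\|_s+mQ)Q,\qquad Q^2.$$

Since $4m+1\le cs/4$, it follows that

$$\dot\Lambda-\beta s\Lambda+e^sd_N^2\ \ge\ \tfrac14csQ^2-\big(2s\|\tau\|_s+4\|F\|_s\big)Q\ \ge\ -\frac{8s^2\|\tau\|_s^2+32\|F\|_s^2}{cs}.$$

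This implies (7). ∎

**Proposition 3 (stability).** *Let $T>1$ and $|p_h|_\infty,|q_h|_\infty\le m$. Suppose that $R=y_h[p_h]$ satisfies*

$$\int_0^T\big(|R|_\infty^2+|\dot R|_\infty^2\big)\,dt\le K^2,\qquad |R_j(0)|\ge r>0\quad(1\le j\le N).$$

*There are $C,h_0>0$, depending only on $T,m,K,r$, such that for $h\le h_0$,*

$$\|q_h-p_h\|\le C\,\big\|\Gamma_h\big(y_h[q_h]-y_h[p_h]\big)\big\|_Y.$$

*Proof.* Put $f=p_h-q_h$ and $u=y_h[q_h]-R$. Then $\ddot u-\Delta_hu+q_hu=fR$, with zero initial and boundary values. So $z=\dot u$ solves (2) with $q=q_h$, zero boundary values, and

$$F=f\dot R,\qquad z(0)=0,\qquad v(0)=fR(0).$$

Consequently

$$\Lambda(0)\ge\beta r^2\|f\|_s^2,\qquad\int_0^T\|F\|_s^2\,dt\le K^2\|f\|_s^2,\qquad\int_0^T\big(d_N^2+\|\tau\|^2\big)\,dt=\|\Gamma_hu\|_Y^2.$$

Since $|R(0)|_\infty\le C(T)K$, estimate (4) gives $\mathcal H(T)\le C\|f\|^2$. Hence $\Lambda(T)\le Ce^s\|f\|^2$. Multiply (7) by $e^{-\beta st}$ and integrate over $(0,T)$:

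$$\beta r^2\|f\|_s^2\le Ce^{s(1-\beta T)}\|f\|^2+\frac{32K^2}{cs}\|f\|_s^2+\frac{8se^s}c\|\Gamma_hu\|_Y^2.$$

For $s\ge s_0(\beta,m,K,r)$ the middle term on the right is absorbed. Thus

$$\|f\|_s^2\le C_0e^{s(1-\beta T)}\|f\|^2+C_0se^s\|\Gamma_hu\|_Y^2\qquad(s_0\le s\le c/h),\tag{9}$$

with $C_0$ independent of $s$ and $h$. So far $T>0$ and $\beta\in(0,1)$ were arbitrary.

Now take $\beta\in(1/T,1)$, fix $s\ge s_0$ with $C_0e^{s(1-\beta T)}\le\frac12$, and set $h_0=c/s$. Since $\|f\|\le\|f\|_s$, the result follows from (9). ∎

## 4. Consistency

In this section $T>0$ is arbitrary, and constants $C$ depend only on $T$ and $m$. We first bound the solution and its flux when the boundary values are not zero.

**Lemma 4.** *Every solution of (2) satisfies*

$$\max_{[0,T]}\mathcal H+\int_0^Td_N^2\,dt\le C\delta^2,\qquad\text{where}\quad\delta^2=\mathcal H(0)+\|F\|_{L^1L^2}^2+\int_0^T\big(v_0^2+v_{N+1}^2\big)\,dt.$$

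*Proof.* Put $\mu^2=\max\mathcal H$, $A_k=\int_0^Ta_k^2\,dt$ and $\sigma_k=\int_0^TS_k\,dt$. Then $A_0+A_n\le\delta^2$, and $h\sum_{k=1}^{n-1}a_k^2\le\mu^2$ at every time. Integrating (5) gives

$$\sum_{k=1}^{n-2}|\sigma_{k+1}-\sigma_k|\le2\mu^2+2\mu\|G\|_{L^1L^2}\le C(\mu^2+\delta^2).$$

Since $n-1\ge1/h$, the mean of $\sigma_1,\dots,\sigma_{n-1}$ is at most $2h\sum_{k=0}^nA_k\le2T\mu^2+2\delta^2$. So every $\sigma_k$ is at most $\sigma:=C(\mu^2+\delta^2)$.

The inequality $-a_{k-1}a_{k+1}\le a_{k-1}^2+\frac14a_{k+1}^2$ now gives $A_k\le\sigma+A_{k-1}+\frac14A_{k+1}$. Equivalently,

$$A_k-2A_{k-1}\le2\sigma+\tfrac12(A_{k+1}-2A_k),\qquad1\le k\le n-1.$$

Iterating yields $A_1-2A_0\le4\sigma+A_n$. Reversing the order of the indices yields $A_{n-1}-2A_n\le4\sigma+A_0$. Therefore

$$\int_0^T(d_0^2+d_N^2)\,dt=A_1+A_{n-1}\le C(\mu^2+\delta^2).$$

By (4) and Cauchy–Schwarz, $\mu^2\le C(\delta^2+\delta\mu)$. Hence $\mu\le C\delta$, and both bounds follow. ∎

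**Proposition 5 (consistency).** *Assume (A1)–(A3). Let $|p_h|_\infty\le m$ and $p_h\to p$ in $L^2$. Then $\Gamma_hy_h[p_h]\to\Gamma y[p]$ in $Y$. Moreover, $|y_h[p_h]|_\infty$ and $|\dot y_h[p_h]|_\infty$ are bounded uniformly in $t$ and $h$.*

*Proof.* Write $y_h=y_h[p_h]$ and $y=y[p]$. Define the linear maps that send a trajectory to its data:

$$\begin{aligned}P_hu&=\big(\Delta_hu(0),\ \Delta_h\dot u(0),\ \ddot u-\Delta_hu+p_hu,\ u_0,\ u_{N+1}\big),\\ P\phi&=\big(\phi_{xx}(0),\ \phi_{txx}(0),\ \phi_{tt}-\phi_{xx}+p\phi,\ \phi(\cdot,0),\ \phi(\cdot,1)\big).\end{aligned}$$

Assumption (A3) says exactly that $P_hy_h\to Py$ in $X$.

*Step 1: a uniform bound.* Every grid vector $w$ satisfies

$$\|Dw\|+|w|_\infty\le C\big(\|\Delta_hw\|_{H^{-1}}+|w_0|+|w_{N+1}|\big).\tag{10}$$

To see this, subtract an affine function so that $w_0=w_{N+1}=0$. Then $|w|_\infty\le\|Dw\|$. The piecewise affine interpolant $\tilde w\in H_0^1$ has mean $w_j+\frac{h^2}8(\Delta_hw)_j$ on $(x_j-\frac h2,x_j+\frac h2)$. Since $h\|\Delta_hw\|\le2\|Dw\|$,

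$$C\|\Delta_hw\|_{H^{-1}}\|Dw\|\ge-\int_0^1(\Delta_hw)\,\tilde w\,dx=\|Dw\|^2-\tfrac{h^2}8\|\Delta_hw\|^2\ge\tfrac12\|Dw\|^2.$$

This proves (10).

Now let $u$ be a grid trajectory with $P_hu\in X$, and put $J=\ddot u-\Delta_hu+p_hu$. Apply (10) to $u(0)$ and $\dot u(0)$, and use $\ddot u(0)=\Delta_hu(0)-p_hu(0)+J(0)$. The embeddings $H^2\subset C^1$ and $W^{1,1}\subset C^0$ in time give

$$|u(0)|_\infty+|\dot u(0)|_\infty+\|D\dot u(0)\|+\|\ddot u(0)\|\le C\|P_hu\|_X.$$

So Lemma 4 applies to $z=\dot u$ and $F=\dot J$, with $\delta\le C\|P_hu\|_X$. Also $|z|_\infty\le|z_0|+\|Dz\|$ and $\|hDv\|\le2\|v\|+|v_0|+|v_{N+1}|$. We conclude that

$$\|\Gamma_hu\|_Y+\max_{[0,T]}\big(|u|_\infty+|\dot u|_\infty\big)\le C\|P_hu\|_X.\tag{11}$$

Taking $u=y_h$ proves the boundedness assertion.

*Step 2: functions smooth in time.* For $\psi\in H^2(0,1)$ let $I_h\psi=(\psi(x_j))_j$. Taylor's formula gives

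$$(\Delta_hI_h\psi)_j=\frac1h\int_0^1\Big(1-\frac{|x-x_j|}h\Big)_+\psi''(x)\,dx,$$

so $\|\Delta_hI_h\psi\|\le\|\psi''\|$ by Jensen's inequality. The convergence $\Delta_hI_h\psi\to\psi''$ in $L^2$ is clear for smooth $\psi$, and extends to $H^2$ by density. Since $H^2\subset C^1$, we also have $(DI_h\psi)_N\to\psi'(1)$ and

$$I_h\psi\to\psi,\qquad p_hI_h\psi\to p\psi,\qquad hDI_h\psi\to0\qquad\text{in }L^2.$$

All these quantities are bounded by $C\|\psi\|_{H^2}$. For $\phi\in C^3([0,T];H^2)$, dominated convergence in $t$ therefore gives

$$P_hI_h\phi\to P\phi\ \text{ in }X,\qquad\Gamma_hI_h\phi\to\Gamma\phi\ \text{ in }Y.$$

Applying (11) to $u=y_h-I_h\phi$, we obtain

$$\limsup_{h\to0}\|\Gamma_hy_h-\Gamma y\|_Y\le C\|Py-P\phi\|_X+\|\Gamma\phi-\Gamma y\|_Y.\tag{12}$$

*Step 3: mollification in time.* Extend $g,g^0,g^1$ to $(0,T+1)$ with the same regularity. Then $y$ extends to a solution satisfying (1) on $[0,T+1]$. Take $\eta\in C_c^\infty(0,1)$ with integral $1$. For $0<\varepsilon<1$ set

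$$\phi^\varepsilon(t)=\int_0^1\eta(\theta)\,y(t+\varepsilon\theta)\,d\theta,$$

so that $\phi^\varepsilon\in C^\infty([0,T];H^2)$. By (1), as $\varepsilon\to0$,

$$\big(\phi^\varepsilon(0),\phi_t^\varepsilon(0)\big)\to(y^0,y^1)\ \text{ in }H^2\times H^1,\qquad\phi_x^\varepsilon(\cdot,1)\to y_x(\cdot,1)\ \text{ in }H^1(0,T).$$

Since $p$ does not depend on time, the last three components of $P\phi^\varepsilon$ are the mollifications of $g,g^0,g^1$. Hence $P\phi^\varepsilon\to Py$ in $X$ and $\Gamma\phi^\varepsilon\to\Gamma y$ in $Y$. The right side of (12) can thus be made arbitrarily small. ∎

## 5. Proof of Theorem 1

Let $(p_h)_j$ be the mean of $p$ on $(x_j-\frac h2,x_j+\frac h2)$. Then $|p_h|_\infty\le m$ and $p_h\to p$ in $L^2$. By Proposition 5 and (A4), Proposition 3 applies with $K$ and $r$ independent of $h$. For small $h$,

$$\|q_h-p\|\le\|p_h-p\|+C\,\big\|\Gamma_hy_h[q_h]-\Gamma_hy_h[p_h]\big\|_Y.$$

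Both observations converge to $\Gamma y[p]$, the first by hypothesis and the second by Proposition 5. So $q_h\to p$ in $L^2(0,1)$. ∎

Proposition 5 also shows that sequences satisfying the hypothesis of Theorem 1 exist. It contains [BE, Theorem 4.2].

## 6. Two complements

Neither of these is needed for Theorem 1.

**Theorem 6.** *Let $0<T\le1$ and keep the other hypotheses of Theorem 1. Then $q_h\to p$ in $L^2(1-T,1)$. In particular, Theorem 1 holds for $T=1$.*

*Proof.* Take $p_h$ as in Section 5 and put $f_h=p_h-q_h$, so $|f_h|\le2m$. Given $\xi\in(1-T,1)$, choose $\beta\in(0,1)$ with $1-\beta T<\xi$. Fix $s\ge s_0$ and let $h\to0$ in (9). The observation term tends to zero as in Section 5, and $\omega_j-e^{sx_j}\to0$ uniformly in $j$. Hence

$$\limsup_{h\to0}\int_\xi^1f_h^2\,dx\le4m^2C_0\,e^{s(1-\beta T-\xi)}.$$

Let $s\to\infty$. Then let $\xi\downarrow1-T$, using $|f_h|\le2m$. ∎

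The interval is optimal. By finite speed of propagation, changing $p$ on $(0,1-T)$ does not change $\Gamma y[p]$.

**Coarse meshes.** The restriction $h\le h_0$ in Proposition 3 can be removed, which gives [BE, Theorem 3.1] for every $h$. Let $h>h_0$ and put $\gamma=\|\Gamma_hu\|_Y$, in the notation of that proof. We have

$$\|v\|\le\|Dv\|\le\|\tau\|/h_0,\qquad\|\dot v\|\le(4h_0^{-2}+m)\|z\|+\|F\|,\qquad z(t)=\int_0^tv.$$

Thus $\|v\|_{L^2L^2}\le C\gamma$ and $\|\dot v\|_{L^2L^2}\le C(\gamma+\|f\|)$, with $C=C(T,m,K,r)$. It follows that

$$r^2\|f\|^2\le\|v(0)\|^2\le\frac1T\int_0^T\|v\|^2\,dt+2\int_0^T\|v\|\,\|\dot v\|\,dt\le C\gamma\,(\gamma+\|f\|),$$

and so $\|f\|\le C\gamma$.
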